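\documentclass[amsmath,amssymb,pre]{revtex4}
\newcommand{\br}{{\bf r}}\newcommand{\bx}{{\bf x}}\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}\newcommand{\bp}{{\bf p}}\newcommand{\bR}{{\bf R}}
\newcommand{\bQ}{{\bf Q}}\newcommand{\bu}{{\bf u}}\newcommand{\bff}{{\bf f}}
\newcommand{\bB}{{\bf B}}\newcommand{\bW}{{\bf W}}\newcommand{\bZ}{{\bf Z}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact frozen-to-diffusive crossover of transverse density fluctuations for strongly coupled counterions near one charged plate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study overdamped Brownian counterions near a charged plate, whose density obeys the Dean-Kawasaki (DK) equation.
A linearized DK equation has predicted that the transverse dynamics changes from frozen to diffusive at a wavenumber $k_c$ with $k_ca\propto\sqrt{\ln\Xi}$, where $a$ is the Wigner-Seitz radius and $\Xi$ the coupling parameter.
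Here the crossover is obtained from the full nonlinear dynamics, with no closure and no assumed crystalline order, in the limit where $\Xi$ and the number of ions diverge at arbitrary relative rates.
Taking as input the recent theorem on universal optimality of the triangular lattice, we prove that the self intermediate scattering function and, for $ka\gg1$, the shell-averaged collective one converge to the same explicit scaling form.
Our main result is that the crossover follows a power law, $k_ca\simeq\kappa_c(\Xi/2)^{1/4}$, where $\kappa_c$ is fixed by a Brillouin-zone integral and lies between $0.54$ and $0.71$.
The crossover length thus scales as the geometric mean of $a$ and the Gouy-Chapman length.
We also prove that the longitudinal motion converges to a reflected Brownian motion with constant drift, which establishes the exponential strong coupling profile.

\vspace{6pt}{\bf Keywords}: counterions; charged plate; strong coupling; Dean-Kawasaki equation; intermediate scattering function; Wigner crystal
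\end{abstract}

\maketitle

\section{Introduction}

A highly charged surface in a polar solvent binds its counterions in a thin layer.
The state of the layer depends on one coupling parameter $\Xi$.
For $\Xi\gg1$ its thickness, the Gouy-Chapman length $\lambda$, is much smaller than the Wigner-Seitz radius $a$, and the counterions resemble a two-dimensional one-component plasma.

The statics of this regime has been studied by a virial expansion \cite{netz} and by expansions around a Wigner crystal \cite{shklovskii,samaj,samaj2026}.
For a plate without dielectric contrast, both give the density profile $\rho_\infty\propto e^{-z/\lambda}$ at leading order.
The second approach postulates small displacements from a triangular lattice, and it identifies their lateral scale as $a\,\Xi^{-1/4}$ \cite{samaj}.

Less is known about the dynamics.
The microscopic density of Brownian ions obeys the Dean-Kawasaki (DK) equation \cite{dk,illien}, which is usually linearized and applied at weak coupling \cite{demery,minh}.
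Frusawa \cite{frusawa} linearized it around $\rho_\infty$, using an approximate direct correlation function of the strongly coupled plasma.
That work predicts a crossover from frozen to diffusive transverse dynamics at
\begin{equation}
k_ca\approx2.16\sqrt{\ln(qm\Xi)},\qquad m=1.08^{-2},
\label{old}
\end{equation}
where $q$ is the counterion valence.
We know of no later determination of this scale.
The linearization requires small relative density fluctuations, however, and this condition fails at wavelengths that resolve individual ions.

Two recent developments concern the ground state.
The Cohn-Kumar conjecture that the triangular lattice minimizes every Gaussian pair energy \cite{ck} has been proved in Ref.~\cite{openai}.
It implies that the lattice minimizes the energy of planar $1/r$ jellium \cite{ps}.
Muratov and Simon \cite{ms} have announced a direct proof of the latter statement, with estimates showing that planar configurations of small excess energy are locally hexagonal.
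These works treat neither thermal motion nor ions that can leave the plane.

The aim of this paper is to determine the crossover exactly in the strong coupling limit, starting from the many-body dynamics.
The scaling function that we obtain is that of an overdamped harmonic lattice, a model long used for colloidal crystals \cite{hurd,keim}, with the known Wigner phonon spectrum \cite{bm}.
What is new is the proof that this function is exact for counterions in a half space, uniformly in the system size, together with the resulting crossover law.
A low-temperature expansion at fixed particle number does not give this.
In a large system, defects and evaporated ions cannot be excluded at any finite coupling, and they act through long-range forces.
The closest rigorous dynamical work that we know treats finite-range forces and a crystalline initial state \cite{funaki}.
We proceed in two steps.
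Only the increments of the force are linearized, since they depend on the local structure alone.
The initial force is then eliminated by time reversal.

Section II specifies the model and collects exact relations.
In Sec.~III we establish local order, linearize the force increments, and solve the longitudinal dynamics.
Section IV derives the transverse correlation functions and the crossover, eq.~(\ref{main}), and compares it with eq.~(\ref{old}).
Section V summarizes the results and their limits.
The static estimates are proved in the Appendices.

\section{Formal background}

\subsection{Counterion system rescaled by the Wigner-Seitz radius}

Point counterions with diffusion constant $D_0$ move in the half space $z\ge0$, above a plate carrying $\sigma$ elementary charges per unit area.
There is no salt and no dielectric contrast.
In terms of the Bjerrum length $l_B$, the parameters are \cite{frusawa}
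\begin{equation}
\pi a^2\sigma=q,\qquad\Gamma=\frac{q^2l_B}{a},\qquad\lambda=\frac{a}{2\Gamma},\qquad\Xi=\frac{q^2l_B}{\lambda}=2\Gamma^2 .
\end{equation}
We use units with $a=D_0=k_BT=1$ and write $\br=(\bx,z)$.

Let $\cT$ be the triangular lattice of density $1/\pi$, whose spacing is $d=(2\pi/\sqrt3)^{1/2}$.
Its reciprocal lattice $\cT^*$ has shortest nonzero length $2d\approx3.81$.
We take $N=M^2$ ions with lateral periods $\bp\in M\cT$, so that the cell has area $\pi N$ and the allowed wavevectors are $\bk\in\cT^*/M$.
The periodic version of $v(\br)=1/|\br|$ is
\begin{equation}
G(\br)=\frac{2}{\sqrt\pi}\int_0^\infty d\alpha\left[\sum_{\bp}e^{-\alpha^2|\br+\bp|^2}-\frac{1}{N\alpha^2}\right]
=\frac2N\left[-|z|+\sum_{\bk\ne0}\frac{e^{-k|z|+i\bk\cdot\bx}}{k}\right].
\label{G}
\end{equation}
The first form shows that $G$ decreases with $|z|$.
It also shows that $\partial_zG$ and $\nabla\nabla G$ are the absolutely convergent sums of $\partial_zv$ and $\nabla\nabla v$ over the periods.
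The equilibrium weight is $e^{-\Gamma E}$, with
\begin{equation}
E=\sum_{i<j}G(\br_i-\br_j)+2\sum_iz_i .
\label{E}
\end{equation}

By the \emph{strong coupling limit} we mean any sequence along which $\Gamma\to\infty$ and $N\to\infty$.
No relation between the two is imposed, so the thermodynamic limit may be taken first.
Arrows and $o(1)$ refer to this limit, and $C$ denotes constants independent of $\Gamma$ and $N$.

\subsection{Ground state on the plate}

We use the following theorem \cite{openai}.
Consider a locally finite planar set whose density in large centered disks tends to that of $\cT$, and a nonnegative completely monotone function of the squared distance.
Then the lower limit of the pair energy per particle in those disks is at least the value for $\cT$.
We need only Gaussians and periodic sets, for which it reads
\begin{equation}
\frac1N\sum_{i,j,\bp}e^{-\alpha^2|\by_i-\by_j+\bp|^2}\ \ge\ \Theta(\alpha)\equiv\sum_{\bR\in\cT}e^{-\alpha^2R^2}
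\label{UO}
\end{equation}
for all $\alpha>0$ and all planar positions $\by_1,\dots,\by_N$.
Let $E_0$ be the energy of $\cT$ placed on the plate.
As in Ref.~\cite{ps}, eq.~(\ref{G}) expresses the energy of a configuration on the plate as
\begin{equation}
E\{\by\}-E_0=\frac{N}{\sqrt\pi}\int_0^\infty d\alpha\left[\frac1N\sum_{i,j,\bp}e^{-\alpha^2|\by_i-\by_j+\bp|^2}-\Theta(\alpha)\right],
\label{excess}
\end{equation}
and the integrand is nonnegative by eq.~(\ref{UO}).

\subsection{Stochastic density dynamics and time reversal}

The ions obey
\begin{equation}
d\br_i=-\Gamma\nabla_iE\,dt+\sqrt2\,d\bB_i+{\bf e}_z\,dL_i ,
\label{langevin}
\end{equation}
where the $\bB_i$ are independent standard Brownian motions and $L_i$ is the local time that reflects ion $i$ at the plate.
The weight $e^{-\Gamma E}$ is smooth, integrable (Appendix A), and vanishes to all orders at collisions.
Equation (\ref{langevin}) is the reversible diffusion associated with this weight \cite{fot}, and we always start it in equilibrium.
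For $\rho=\sum_i\delta(\br-\br_i)$, It\^o's formula turns it into the nonlinear DK equation \cite{dk}
\begin{equation}
\partial_t\rho=\nabla\cdot\left[\nabla\rho+\Gamma\rho\nabla(2z+G*\rho)+\sqrt{2\rho}\,\vec\eta\right],
\end{equation}
with white noise $\vec\eta$, no self-interaction, and no flux through the plate.
We work with eq.~(\ref{langevin}).

Let $\rho_\bk=\sum_je^{-i\bk\cdot\bx_j}$, and let $\Delta\br_i(t)$ be the displacement of ion $i$, not folded back into the cell.
The transverse dynamics is described by
\begin{equation}
F(\bk,t)=\frac1N\langle\rho_\bk(t)\rho_{-\bk}(0)\rangle,\qquad
F_s(\bk,t)=\langle e^{i\bk\cdot\Delta\bx_1(t)}\rangle,\qquad
w(t)=\frac14\langle|\Delta\bx_1(t)|^2\rangle,
\end{equation}
and $S(\bk)=F(\bk,0)$.
The generator is self-adjoint, so every autocorrelation function, including $F$, is nonnegative.

Two standard consequences of reversibility will be used.
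First, the path reversed on $[0,T]$ obeys eq.~(\ref{langevin}) with other standard Brownian motions $\hat\bB_i$.
Subtracting the two equations cancels the force and the local time, which gives the Lyons-Zheng decomposition \cite{lz}:
\begin{equation}
\Delta\br_i(t)=\frac{\bB_i(t)-\hat\bB_i(T)+\hat\bB_i(T-t)}{\sqrt2},
\qquad\mbox{hence}\quad
\Big\langle\sup_{t\le T}|\Delta\br_i(t)|^4\Big\rangle\le CT^2 .
\label{LZ}
\end{equation}
Second, the time integral ${\bf A}=\Delta\bx_1-\sqrt2\bB_1^\parallel$ of the lateral force is even under reversal, whereas $\Delta\bx_1$ is odd \cite{dfgw}.
The two are therefore uncorrelated, and
\begin{equation}
4[t-w(t)]=\langle|{\bf A}|^2\rangle=2\int_0^tdt'\,(t-t')\,C_f(t'),
\label{msd}
\end{equation}
where $C_f\ge0$ is the autocorrelation of the lateral force.
Thus $w(t)/t$ lies in $[0,1]$ and is nonincreasing.

\section{Stochastic equations for fluctuations around the ground state}

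\subsection{Local order in the strong coupling limit}

Capital indices $I,J$ run over the ions together with their periodic copies, and positions without a time argument refer to $t=0$.
Appendix B proves the following three statements.

(i) We have $z_1\to0$ in probability.
For each $\delta>0$, the mean number of other ions within lateral distance $d-\delta$ of ion 1 tends to zero.

(ii) Fix a radius $b$ that is not the length of a vector of $\cT$.
There is an event $\Omega_b$, determined by the initial configuration and of probability tending to one, with the following property.
On $\Omega_b$, the ions within lateral distance $b$ of ion 1 correspond one-to-one to the sites $\bR\in\cT$ with $R<b$.
They lie within a deterministic distance $o(1)$ of $(\bx_1+\mathcal{R}\bR,0)$, where the rotation $\mathcal{R}$ depends on the configuration.

(iii) If $t\ge0$ is chosen along the sequence so that $\Delta\bx_1(t)\to0$ in probability, then for each $\alpha>0$
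\begin{equation}
\Phi_t(\alpha)\equiv\frac1N\Big\langle\sum_{i,j,\bp}e^{-\alpha^2|\bx_i(t)-\bx_j(0)+\bp|^2}\Big\rangle\to\Theta(\alpha).
\label{Phi}
\end{equation}

These statements are local and imply no long-range order.
To control remote ions, set $\chi_i=1$ if $z_i\le1$ and no other ion lies within lateral distance $d/2$ of ion $i$, and set $\chi_i=0$ otherwise.
By (i), $\langle\chi_1\rangle\to1$.
Let $h_J(r)\ge0$ be a nonincreasing function built from the trajectory of ion $J$ by the same rule for every ion.
Then
\begin{equation}
\Big\langle\chi_1\sum_Jh_J(|\bx_J-\bx_1|)\Big\rangle
=\Big\langle\sum_J\chi_J\,h_1(|\bx_J-\bx_1|)\Big\rangle
\le C\sum_{n=0}^\infty(n+1)\langle h_1(n)\rangle .
\label{count}
\end{equation}
The equality is an exchange of labels, known as the mass transport principle \cite{al}.
The inequality holds because the annulus $n\le r<n+1$ contains at most $C(n+1)$ ions with $\chi_J=1$.

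\subsection{Linearizing the increments of the transverse force}

Fix $s>0$; constants may now depend on $s$.
For $0\le s'\le s$ define
\begin{equation}
\bu_J(s')=\sqrt\Gamma\,\Delta\bx_J(s'/\Gamma),\qquad
\bW_J(s')=\sqrt\Gamma\,\bB^\parallel_J(s'/\Gamma),\qquad
\bff_J(s')=-\sqrt\Gamma\,\nabla_{\bx_J}E\big|_{t=s'/\Gamma}.
\end{equation}
The $\bW_J$ are standard planar Brownian motions, and eq.~(\ref{langevin}) gives
\begin{equation}
d\bu_J=\bff_J\,ds'+\sqrt2\,d\bW_J .
\label{scaled}
\end{equation}
We also introduce
\begin{equation}
U_J=\sqrt\Gamma\sup_{t\le s/\Gamma}|\Delta\br_J(t)|,\qquad
\ell_J=1+|\bx_J-\bx_1|,\qquad
V=\sum_J(1+U_J)\,\ell_J^{-5/2}\ge1 .
\end{equation}
Equation (\ref{LZ}) gives $\langle U_1^4\rangle\le C$.
By eq.~(\ref{count}), both $\langle\chi_1V\rangle$ and $\langle\chi_1\sum_JU_J^4\ell_J^{-4}\rangle$ are bounded.
The first bound shows that $V$ is bounded in probability.
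The second shows, by Markov's inequality, that the event
\begin{equation}
\Omega'=\{\chi_1=1,\ \ U_J\le\Gamma^{1/4}\ell_J\ \mbox{for all }J\}
\end{equation}
has probability tending to one.
On $\Omega'$, no ion $J$ moves farther than $\Gamma^{-1/4}\ell_J$.

Write $\br_{IJ}=\br_I-\br_J$.
The force increment is exactly
\begin{equation}
\bff_I(s')-\bff_I(0)=-\sqrt\Gamma\sum_{J\ne I}\int_0^1d\beta\,(\Delta\br_{IJ}\cdot\nabla)\nabla_\parallel v(\br_{IJ}+\beta\Delta\br_{IJ}),
\label{increment}
\end{equation}
provided that none of these segments meets the origin.
Choose $b_1\ge1$ and $b>4b_1+4$, and work on $\Omega_b\cap\Omega'$, far enough along the sequence.
We label the ions near ion 1 by their sites and express lateral vectors in the frame rotated by $\mathcal{R}$.
Let $I$ be the ion at a site $\bR$ with $R\le b_1$.
Below, $C_1$ denotes constants that may depend on $b_1$ but not on $b$.

If $J$ occupies a site $\bR'$ with $R'<b$, the argument of $v$ is $(\bR-\bR',0)+o(1)$.
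The mixed derivative $\partial_z\nabla_\parallel v$ vanishes at $z=0$.
This ion therefore contributes $-{\sf T}(\bR-\bR')(\bu_\bR-\bu_{\bR'})+o(1)V$, where
\begin{equation}
{\sf T}(\bR)=\nabla_\parallel\nabla_\parallel v(\bR)=\frac{3\bR\bR-R^2\,{\sf I}}{R^5}.
\end{equation}
For every other $J$ we have $\ell_J>b$, and the argument of $v$ has length at least $\ell_J/2$.
Since $U_I\le C_1V$, these ions contribute at most $C\sum_{\ell_J>b}\ell_J^{-3}(U_I+U_J)\le C_1b^{-1/2}V^2$.

Define the dynamical matrix of the infinite lattice by ${\sf H}_{\bR\bR'}=-{\sf T}(\bR-\bR')$ for $\bR\ne\bR'$ and ${\sf H}_{\bR\bR}=\sum_{\bR'\ne\bR}{\sf T}(\bR-\bR')$.
The sites with $R'>b$ contribute at most $C/b$ to the last sum.
We obtain, for $R\le b_1$ and all $s'\le s$,
\begin{equation}
\bff_\bR(s')=\bff_\bR(0)-\sum_{R'<b}{\sf H}_{\bR\bR'}\bu_{\bR'}(s')+{\bf e}_\bR(s'),\qquad
|{\bf e}_\bR|\le\left[C_1b^{-1/2}+o(1)\right]V^2 .
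\label{linear}
\end{equation}
The initial force $\bff_\bR(0)$, which is sensitive to remote charges, has not been expanded.

\subsection{Longitudinal dynamics}

Let $\zeta=z_1/\lambda$ and $\theta=t/\lambda^2$, where $\lambda=1/(2\Gamma)$.
Equation (\ref{langevin}) reads
\begin{equation}
d\zeta=-(1-\varepsilon)\,d\theta+\sqrt2\,dB+dL,\qquad
\varepsilon=\frac12\sum_{J\ne1}\frac{z_1(t)-z_J(t)}{|\br_1(t)-\br_J(t)|^3},
\label{vertical}
\end{equation}
with a standard Brownian motion $B$ and a reflection term $L$.
On $\Omega'$, the initial value obeys $|\varepsilon|\le Cz_1V+C\sum_Jz_J(\ell_J+z_J)^{-3}$.
By eq.~(\ref{count}), the last sum times $\chi_1$ has mean at most $C\langle z_1/(1+z_1)\rangle$, which vanishes by (i).
For $t\le1/\Gamma$, the vertical analog of eq.~(\ref{increment}) bounds the change of $\varepsilon$ by $C\Gamma^{-1/2}V^2$, with $V$ taken at $s=1$.
Hence $\varepsilon\to0$ in probability, uniformly on bounded intervals of $\theta$.

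Next, $\zeta(0)$ is bounded in probability.
Indeed, suppose that $\zeta(0)>3\theta$, and that $|\varepsilon|\le1/4$ and $\sqrt2|B|\le\theta/4$ up to time $\theta$.
Then no reflection occurs, and $\zeta(\theta)-\zeta(0)\le-\theta/2$.
By eq.~(\ref{LZ}), such a displacement has probability at most $C/\theta^2$.
The condition on $B$ fails with probability at most $C/\theta^2$.
Thus ${\rm Prob}[\zeta(0)>3\theta]\le C/\theta^2+o(1)$.

The reflection map is continuous in the uniform norm \cite{harrison}.
Every subsequential limit of $\zeta$ is therefore a stationary solution of
\begin{equation}
d\zeta=-d\theta+\sqrt2\,dB+dL .
\label{rbm}
\end{equation}
The only stationary law of this equation is $e^{-\zeta}d\zeta$ \cite{harrison}.
Consequently $\zeta$ converges in law to the stationary process (\ref{rbm}), and the density profile converges weakly, on the scale $\lambda$, to $\rho_\infty\propto e^{-z/\lambda}$.
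In physical units the drift is $D_0/\lambda$ toward the plate, which is the advection velocity identified in Ref.~\cite{frusawa}.
The vertical field of the other ions does not contribute at this order.

\section{Density-density correlations along the plate surface}

\subsection{Displacement of one counterion}

Let ${\sf P}_\bR(s')=[e^{-s'{\sf H}}]_{{\bf 0}\bR}$.
The convolution of $(1+R)^{-3}$ with itself over $\cT$ is at most $C(1+R)^{-3}$.
The exponential series therefore gives $|{\sf P}_\bR(s')|\le C(1+R)^{-3}$ for $s'\le s$.
The symmetric matrix ${\sf P}_{\bf 0}$ commutes with rotation by $\pi/3$, so it is a multiple of ${\sf I}$.
Fourier transformation yields
\begin{equation}
\int_0^sds'\,{\sf P}_{\bf 0}(s')=s\cD(s)\,{\sf I},\qquad
\cD(s)=\frac{1}{8\pi}\sum_{\nu=1,2}\int_{\rm BZ}d^2k\,\frac{1-e^{-\omega_\nu(\bk)s}}{\omega_\nu(\bk)s}.
\label{D}
\end{equation}
Here the Brillouin zone (BZ) has area $4\pi$, and $\omega_{1,2}(\bk)$ are the eigenvalues of
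\begin{equation}
\hat{\sf H}(\bk)=\sum_{\bR\ne0}(1-\cos\bk\cdot\bR)\,{\sf T}(\bR).
\end{equation}

We now integrate the differential of $\sum_{R\le b_1}{\sf P}_\bR(s-s')\bu_\bR(s')$ from $s'=0$ to $s$, using eqs.~(\ref{scaled}) and (\ref{linear}).
On $\Omega_b\cap\Omega'$, the displacement of ion 1 becomes $\bu_1(s)=\bZ+\boldsymbol{\mathcal{E}}$, where
\begin{align}
\bZ&=\sum_{R\le b_1}\int_0^s{\sf P}_\bR(s-s')\left[\bff_\bR(0)\,ds'+\sqrt2\,d\bW_\bR(s')\right],
\label{Z}\\
\boldsymbol{\mathcal{E}}&=\int_0^sds'\Big[\sum_{R'<b}{\sf c}_{\bR'}(s-s')\bu_{\bR'}(s')+\sum_{R\le b_1}{\sf P}_\bR(s-s'){\bf e}_\bR(s')\Big].
\end{align}
The coefficients are ${\sf c}_{\bR'}=\sum_{R>b_1}{\sf P}_\bR{\sf H}_{\bR\bR'}$ for $R'\le b_1$, and ${\sf c}_{\bR'}=-\sum_{R\le b_1}{\sf P}_\bR{\sf H}_{\bR\bR'}$ for $R'>b_1$.
They are bounded by $Cb_1^{-3}$ and $C(R')^{-3}$, respectively, and so in both cases by $Cb_1^{-1/2}(1+R')^{-5/2}$.
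It follows that
\begin{equation}
|\boldsymbol{\mathcal{E}}|\le\left[Cb_1^{-1/2}+C_1b^{-1/2}+o(1)\right]V^2 .
\end{equation}
The variable $V$ depends on neither $b$ nor $b_1$.
Hence $\boldsymbol{\mathcal{E}}$ vanishes in probability when we take the strong coupling limit, then $b\to\infty$, and then $b_1\to\infty$.
We write $\doteq$ for equality up to terms that vanish in this order of limits.

Return to the laboratory frame and condition on an initial configuration in $\Omega_b$.
This fixes the labels, the rotation, and the forces $\bff_\bR(0)$.
For large $N$ the sites with $R\le b_1$ belong to different ions, whose noises are independent.
The vectors $\bZ$ and $\bW_1(s)/\sqrt2$ are then jointly Gaussian.
By eqs.~(\ref{D}) and (\ref{Z}), their cross-covariance is $s\cD(s){\sf I}$ for every such configuration, and the second vector has covariance $(s/2){\sf I}$.
Averaging over $\Omega_b$, we find for any fixed $\bka$
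\begin{equation}
\big\langle e^{i\bka\cdot[\bZ-\bW_1(s)/\sqrt2]}\big\rangle
=e^{\kappa^2s\cD(s)-\kappa^2s/4}\,\big\langle e^{i\bka\cdot\bZ}\big\rangle .
\label{gauss}
\end{equation}

Time reversal determines the left-hand side.
Equation (\ref{LZ}) at $t=T=s/\Gamma$ states that $\bu_1(s)-\bW_1(s)/\sqrt2=-\sqrt{\Gamma/2}\,\hat\bB_1^\parallel(s/\Gamma)$.
This vector is exactly Gaussian, with mean zero and covariance $(s/2){\sf I}$.
Replacing $\bZ$ by $\bu_1(s)$ in eq.~(\ref{gauss}) thus gives
$e^{-\kappa^2s/4}\doteq e^{\kappa^2s\cD(s)-\kappa^2s/4}\langle e^{i\bka\cdot\bu_1(s)}\rangle$.
Neither side contains $b$ or $b_1$, and we conclude that
\begin{equation}
\big\langle e^{i\bka\cdot\bu_1(s)}\big\rangle\to e^{-\kappa^2s\cD(s)},\qquad
\Gamma\,w(s/\Gamma)\to s\cD(s).
\label{limit}
\end{equation}
The second limit follows from the first because the fourth moments are bounded.

\subsection{Self correlations at all wavenumbers}

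Appendix C shows that $\cD$ is continuous and decreases strictly from $\cD(0)=1$ to $\cD(\infty)=0$.
Since $w(t)/t$ is monotone and confined to $[0,1]$, the pointwise limit (\ref{limit}) is uniform:
\begin{equation}
\sup_{t>0}\left|\frac{w(t)}{t}-\cD(\Gamma t)\right|\to0 .
\label{uniform}
\end{equation}
Now let $t$ vary along the sequence, with $\Gamma t\to s\in[0,\infty]$.
Then $\Delta\bx_1(t)/\sqrt t$ converges in law to a centered Gaussian of covariance $2\cD(s){\sf I}$.
For $0<s<\infty$ this follows from eq.~(\ref{limit}), since $\langle|\bu_1(\Gamma t)-\bu_1(s)|^2\rangle\le4|\Gamma t-s|$.
For $s=0$, eqs.~(\ref{msd}) and (\ref{uniform}) give $\langle|{\bf A}|^2\rangle/t\to0$, so only the Brownian term survives.
For $s=\infty$, eq.~(\ref{uniform}) gives $w(t)/t\to0$.

Every sequence has a subsequence of one of these types, and characteristic functions converge uniformly on bounded sets.
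Restoring units, we obtain for every fixed $\tau$
\begin{equation}
\sup_{\bk,t:\ D_0k^2t\le\tau}\left|F_s(\bk,t)-\exp\left[-D_0k^2t\;\cD\!\left(\frac{D_0t}{2a\lambda}\right)\right]\right|\to0 .
\label{Fs}
\end{equation}
Every wavenumber is covered, over any fixed number of its free diffusion times.

\subsection{Collective correlations}

Poisson summation gives
\begin{equation}
\Phi_t(\alpha)=\frac{1}{N\alpha^2}\sum_\bk e^{-k^2/4\alpha^2}F(\bk,t),\qquad
\Theta(\alpha)=\frac1{\alpha^2}\sum_{\bQ\in\cT^*}e^{-Q^2/4\alpha^2}.
\label{poisson}
\end{equation}
These are Laplace transforms of positive measures in the variable $k^2$.
By the continuity theorem \cite{feller}, pointwise convergence of such transforms implies convergence of the mass of every bounded interval whose endpoints are not atoms of the limit.

For bounded $t$, eq.~(\ref{uniform}) gives $w(t)\to0$, so statement (iii) applies.
If $0<k_1<k_2$ are fixed and are not lengths of vectors of $\cT^*$, then
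\begin{equation}
\frac1N\sum_{k_1<k<k_2}F(\bk,t)\to\#\{\bQ\in\cT^*:\ k_1<Q<k_2\}.
\label{bragg}
\end{equation}
At $ka=O(1)$ the spectral weight thus concentrates on Bragg rings, and it does not decay over times of order $a^2/D_0$.

Consider next a wavenumber $K\to\infty$, at any rate, with $K^2t$ bounded.
Pass to a subsequence on which $K^2t$ converges and $\Gamma t$ has a limit in $[0,\infty]$, and let $c=\lim K^2t\,\cD(\Gamma t)$.
Split $\Phi_t$ into the self part ($i=j$, $\bp=0$) and the rest.
The rest decreases with the argument of $\Phi_t$.
At a fixed argument $\alpha'$ it tends to $\Theta(\alpha')-1$, which is arbitrarily small for large $\alpha'$.
At the argument $\alpha K$ it therefore vanishes, and Sec.~IVB gives
\begin{equation}
\Phi_t(\alpha K)=\big\langle e^{-\alpha^2K^2|\Delta\bx_1(t)|^2}\big\rangle+o(1)\to\frac{1}{1+4c\alpha^2}.
\end{equation}
By eq.~(\ref{poisson}) and the continuity theorem, the measure $(NK^2)^{-1}\sum_\bk F(\bk,t)\,\delta(y-k^2/K^2)\,dy$ converges to $\frac14e^{-cy}dy$.
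The same measure with $F$ replaced by 1 converges to $\frac14dy$.
Let an overline denote the mean over the allowed wavevectors in the shell $K\le k\le(1+\delta)K$, for any fixed $\delta>0$.
Since the argument applies to every subsequence, we have shown that
\begin{equation}
\overline{F(\bk,t)}-\overline{\exp\left[-D_0k^2t\;\cD\!\left(\frac{D_0t}{2a\lambda}\right)\right]}\to0
\qquad(Ka\to\infty,\ \ D_0K^2t\ \mbox{bounded}).
\label{Fc}
\end{equation}

\subsection{The crossover scale}

After one free diffusion time, $t=1/(D_0k^2)$, eqs.~(\ref{Fs}) and (\ref{Fc}) give the correlation
\begin{equation}
\exp\left[-\cD\!\left(\frac{\Gamma}{k^2a^2}\right)\right]\to
\begin{cases}
1,&ka/\sqrt\Gamma\to0\quad\mbox{(frozen)},\\
e^{-1},&ka/\sqrt\Gamma\to\infty\quad\mbox{(diffusive)}.
\end{cases}
\label{regimes}
\end{equation}
We use ``frozen'' in the literal sense that the correlation does not decay.
Define $k_c$ as any solution of $F_s(\bk,1/D_0k^2)=e^{-1/2}$, at which the decay exponent is half its free value.
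The convergence (\ref{Fs}) is uniform and $\cD$ is strictly monotone.
Hence solutions exist far enough along the sequence, and all of them satisfy
\begin{equation}
k_ca=[\kappa_c+o(1)]\left(\frac{\Xi}{2}\right)^{1/4},\qquad
\cD(\kappa_c^{-2})=\frac12,\qquad0.54<\kappa_c<0.71 .
\label{main}
\end{equation}
This is our main result; the bounds on $\kappa_c$ are derived in Appendix C.
The crossover length is $l_c=2\pi/k_c\simeq(2\pi/\kappa_c)\sqrt{2a\lambda}$.
Another threshold between $e^{-1}$ and $1$ changes only the prefactor.
By eq.~(\ref{Fc}), the shell-averaged collective function passes between the two regimes at the same $k_c$, up to the relative shell width $\delta$.

Equation (\ref{old}) therefore does not give the onset of diffusion at strong coupling.
The window $\sqrt{\ln\Xi}\ll ka\ll\Xi^{1/4}$ is diffusive in the linearized theory, whereas eq.~(\ref{regimes}) shows that it is frozen.

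The discrepancy is not a matter of definition.
In Ref.~\cite{frusawa}, $k_c$ is the wavenumber below which the relaxation rate exceeds $2D_0k^2$.
The exact initial decay rate of $F/S$ is $D_0k^2/S(\bk)$ \cite{pusey}.
Applied to this rate, the criterion requires $S(\bk)<1/2$ for all $0<k<k_c$.
We can bound such a $k_c$ by an argument of the type used for sphere packings \cite{ce}.
Let $\varphi(\bx)=[4J_1(Kx/2)/(Kx)]^2$, with $J_1$ the Bessel function.
Then $\varphi(0)=1$, and the transform $\hat\varphi$ is nonnegative, vanishes for $k\ge K$, and has $\hat\varphi(0)=16\pi/K^2$.
Dropping the terms with $i\ne j$ gives
\begin{equation}
\frac1{\pi N}\sum_\bk\hat\varphi(\bk)S(\bk)=\frac1N\Big\langle\sum_{i,j,\bp}\varphi(\bx_i-\bx_j+\bp)\Big\rangle
\ge\sum_\bp\varphi(\bp)=\frac1{\pi N}\sum_\bk\hat\varphi(\bk)\ge1 .
\end{equation}
For $K^2=32$, the term $\bk=0$ on the left equals $1/2$.
The other terms then add up to at least half of $(\pi N)^{-1}\sum_\bk\hat\varphi(\bk)$.
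Hence, at every coupling and every $N$,
\begin{equation}
S(\bk)>\tfrac12\quad\mbox{for some }\bk\mbox{ with }0<ka<4\sqrt2\approx5.66 .
\label{cap}
\end{equation}
A crossover defined by the initial rate thus stays bounded as $\Xi$ grows.
It also lies below the value $6.56$ obtained in Ref.~\cite{frusawa} for $qm\Xi=10^4$.

\section{Summary and conclusions}

We have determined the strong coupling limit of the transverse and longitudinal dynamics of counterions near one charged plate, without linearizing the DK equation.
The longitudinal motion is the reflected Brownian motion (\ref{rbm}), with time scale $\lambda^2/D_0$.
The transverse correlations are given by eqs.~(\ref{Fs}), (\ref{bragg}) and (\ref{Fc}), with the longer time scale $2a\lambda/D_0$.
They place the onset of diffusion at $k_ca\propto\Xi^{1/4}$, in place of $\sqrt{\ln\Xi}$.
Free diffusion is thus confined to a vanishing fraction of the Wigner-Seitz cell, of linear size $\sqrt{a\lambda}$.

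The scope of these results is as follows.
The limit theorems rest on the inequality (\ref{UO}), which comes from preprints that report a Lean formalization but, to our knowledge, have not been refereed.
The bound (\ref{cap}) is independent of it.
We have used periodic cells commensurate with $\cT$, and the collective result concerns shell averages and not individual wavevectors.
No rate of convergence has been obtained.
At $\Xi=10^3$, eq.~(\ref{main}) would give $l_c\approx2a$, of the same order as the estimate $l_c\sim a$ of Ref.~\cite{frusawa}, but this is an extrapolation.
Corrections at such couplings, and the effects of salt, image charges and hydrodynamic interactions, remain open.

\appendix

\section{Electrostatic energy at strong coupling}

\emph{Lower bound.}
Split the integral in eq.~(\ref{G}) at $\alpha=1$.
The part $\alpha>1$ is at least $-C/N$.
For $\alpha<1$, Poisson summation writes the integrand as
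\begin{equation}
\frac{e^{-\alpha^2z^2}-1}{N\alpha^2}+\frac{e^{-\alpha^2z^2}}{N\alpha^2}\sum_{\bk\ne0}e^{-k^2/4\alpha^2+i\bk\cdot\bx}.
\end{equation}
The first term contributes at least $-2|z|/N$ to $G$.
The second is a positive definite function of $\br$.
Its value at the origin is at most $C$, because at most $CNk^2$ nonzero wavevectors have length at most $k$.
Its sum over pairs $i<j$ is therefore at least $-CN$, and
\begin{equation}
E\ge2\sum_iz_i-\frac2N\sum_{i<j}|z_i-z_j|-CN=\frac2N\sum_{i,j}\min(z_i,z_j)-CN .
\label{stability}
\end{equation}

\emph{Mean energy.}
Let $\mathcal{Z}(\Gamma)=\int e^{-\Gamma E}\prod_id\br_i$.
Order the heights as $z_{(1)}\ge\dots\ge z_{(N)}\ge z_{(N+1)}=0$.
The double sum in eq.~(\ref{stability}) equals $\sum_nn^2[z_{(n)}-z_{(n+1)}]$.
Integration over these gaps shows that $\mathcal{Z}$ is finite and that
\begin{equation}
\mathcal{Z}(1)\le e^{CN}(\pi N)^NN!\prod_{n=1}^N\frac{N}{2n^2}\le N!\,e^{C'N}.
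\end{equation}
For a lower bound at $\Gamma\ge4$, confine each ion to a half ball of radius $1/\Gamma$ around its own lattice site.
The gradient of the pair energy vanishes at the lattice by inversion symmetry, and the second-order remainder is at most $CN\Gamma^{-2}\sum_{\bR\ne0}R^{-3}$.
Thus $E\le E_0+CN/\Gamma$ there, and $\mathcal{Z}(\Gamma)\ge N!\,\Gamma^{-3N}e^{-\Gamma E_0-CN}$.
Jensen's inequality now gives
$(\Gamma-1)\langle E\rangle\le\ln[\mathcal{Z}(1)/\mathcal{Z}(\Gamma)]\le\Gamma E_0+CN\ln\Gamma$.
By eq.~(\ref{excess}), $E_0$ is at most the mean energy of uniformly distributed ions on the plate, which is zero.
Hence
\begin{equation}
\langle E\rangle\le E_0+CN\,\frac{\ln\Gamma}{\Gamma}.
\label{meanE}
\end{equation}

\emph{Sweeping the ions onto the plate.}
We use the balayage of classical potential theory.
Put $\by_i=\bx_i+z_i\boldsymbol{\xi}_i$, where the $\boldsymbol{\xi}_i$ are independent with density $(2\pi)^{-1}(1+\xi^2)^{-3/2}$.
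Given the ion positions, the density of $z_i\boldsymbol{\xi}_i$ is the Poisson kernel $\mathcal{P}_{z_i}$, whose Fourier transform is $e^{-kz_i}$.
By eq.~(\ref{G}), the mean of $G(\by_i-\by_j,0)$ over the $\boldsymbol{\xi}$'s is
\begin{equation}
G(\bx_i-\bx_j,z_i+z_j)+\frac2N(z_i+z_j)\le G(\br_i-\br_j)+\frac2N(z_i+z_j).
\end{equation}
Summing over pairs shows that the mean of $E\{\by\}$ is at most $E$.
Let $\Theta_y(\alpha)$ be the average of the left-hand side of eq.~(\ref{UO}) for these swept points.
Equations (\ref{UO}), (\ref{excess}) and (\ref{meanE}) yield
\begin{equation}
\int_0^\infty d\alpha\,|\Theta_y(\alpha)-\Theta(\alpha)|\le C\,\frac{\ln\Gamma}{\Gamma}.
\end{equation}
Since $\Theta_y$ is monotone and $\Theta$ is continuous, it follows that
\begin{equation}
\Theta_y(\alpha)\to\Theta(\alpha)\qquad\mbox{for every }\alpha>0 .
\label{theta}
\end{equation}

\section{Details of statements (i)--(iii)}

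\emph{Heights.}
Let $S_y$ be the structure factor of the swept points.
Equation (\ref{theta}), Poisson summation and the continuity theorem give $N^{-1}\sum_{1\le k\le2}S_y(\bk)\to0$, since this shell contains no point of $\cT^*$.
The shell contains $[3/4+o(1)]N$ wavevectors.
The variance over the $\boldsymbol{\xi}$'s alone gives $S_y(\bk)\ge\langle1-e^{-2kz_1}\rangle$.
Hence $z_1\to0$, and so $\by_1-\bx_1\to0$, in probability.

\emph{Close pairs.}
Let $\nu_x$ be the measure that counts the mean number of other ions at a given lateral distance from ion 1.
Define $\nu_y$ and $\nu_\cT$ likewise for the swept points and for the lattice.
Equation (\ref{theta}) and the continuity theorem in the variable $r^2$ give $\nu_y\to\nu_\cT$.

To pass to $\nu_x$ we use the subharmonicity of the Boltzmann weight, a property exploited for Coulomb gases by Thoma \cite{thoma}.
The function $\psi=e^{-\Gamma E}$ is smooth, is bounded by eq.~(\ref{stability}), and obeys $\nabla_i^2\psi=\Gamma^2|\nabla_iE|^2\psi\ge0$ for each $i$.
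By the maximum principle, its value at height $2z_i$ is at most the Poisson integral of its values at height $z_i$.
Applying this to ions 1 and 2 in turn, with the others fixed, gives
\begin{equation}
\psi(\bx_1,2z_1;\bx_2,2z_2)\le\int d\bx_1'\,d\bx_2'\,\mathcal{P}_{z_1}(\bx_1-\bx_1')\,\mathcal{P}_{z_2}(\bx_2-\bx_2')\,\psi(\bx_1',z_1;\bx_2',z_2).
\end{equation}
Integrate over $z_1$, $z_2$ and the other ions, and divide by $\mathcal{Z}$.
The left side becomes one quarter of the joint density of $(\bx_1,\bx_2)$, and the right side becomes that of $(\by_1,\by_2)$.
Thus $\nu_x\le4\nu_y$.
Since $\nu_\cT$ has no mass below $d$, statement (i) follows.

\emph{Pair sums.}
Let $\{{\bf a}_i\}$ and $\{{\bf b}_j\}$ each be one of the families $\{\by_i\}$, $\{\bx_i(0)\}$, $\{\bx_i(t)\}$.
Each family has on average $o(N)$ pairs closer than $d/2$.
Divide the cell into $16N$ rhombi of side $d/4$, whose diameter is below $d/2$.
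For any random set $X$ of labels, the numbers $n_c$ of points with labels in $X$ in the rhombi $c$ satisfy $\langle\sum_cn_c^2\rangle\le\langle|X|\rangle+o(N)$.
If $\varphi\ge0$ is bounded by a Gaussian, its maxima between one rhombus and all the others have a bounded sum.
The Cauchy-Schwarz inequality then gives
\begin{equation}
\frac1N\Big\langle\sum_{i\in X}\sum_{j,\bp}\varphi({\bf a}_i-{\bf b}_j+\bp)\Big\rangle\le C_\varphi\left[\frac{\langle|X|\rangle}{N}+o(1)\right]^{1/2}.
\label{negligible}
\end{equation}

Under the hypothesis of (iii), fix $\epsilon\in(0,1)$ and let $X$ contain the labels with $|\bx_i(0)-\by_i|>\epsilon$ or $|\bx_i(t)-\by_i|>\epsilon$.
Then $\langle|X|\rangle=o(N)$, so the terms with a label in $X$ contribute $o(1)$ to both $\Phi_t$ and $\Theta_y$.
Each remaining term of $\Phi_t-\Theta_y$ is bounded by $C\epsilon$ times a wider Gaussian of $\by_i-\by_j+\bp$.
Equation (\ref{negligible}), applied with all labels, gives $|\Phi_t(\alpha)-\Theta_y(\alpha)|\le C\epsilon+o(1)$.
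With eq.~(\ref{theta}), this proves (iii).
The case $t=0$ also gives $\nu_x\to\nu_\cT$.

\emph{Local lattice.}
Fix a small $\delta>0$.
Call two ions neighbors if their lateral distance is at most $d+\delta$.
Call an ion crowded if another lies within lateral distance $d-\delta$.
Let $n$ be the number of neighbors of ion 1.
Let $n'$ be the number of its uncrowded neighbors, with $n'=0$ if ion 1 is itself crowded.
We have $\langle n\rangle\to6$, and $\langle n-n'\rangle\to0$ by (i) and eq.~(\ref{negligible}).
Any two neighbors counted in $n'$ subtend an angle of at least $\pi/3-C\delta$ at ion 1, so $n'\le6$.
Therefore, with probability tending to one, $n=n'=6$ and $z_1\le\delta$.
We call an ion with these properties regular.
Its six angular gaps add up to $2\pi$, so the lateral positions of its neighbors lie within $C\delta$ of a regular hexagon of side $d$ centered on it.

Apply eq.~(\ref{count}) with $h_J(r)=1$ if $J$ is irregular and $r\le b+2d$, and $h_J(r)=0$ otherwise.
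It shows that all ions within lateral distance $b+2d$ of ion 1 are regular, with probability tending to one.
The hexagon of ion 1 defines $\mathcal{R}$.
The hexagon of each of its neighbors contains ion 1, which fixes the orientation of that hexagon up to $C\delta$.
Continuing outward along lattice paths, we find an ion within $C_b\delta$ of $(\bx_1+\mathcal{R}\bR,0)$ for every site with $R\le b+d$.
There is no further ion within lateral distance $b$, since it would lie within $d/\sqrt3+C_b\delta<d-\delta$ of one of these.
Letting $\delta\to0$ sufficiently slowly along the sequence proves (ii).

\section{Properties of the function $\cD(s)$}

Let $g$ be the normalized distribution of the eigenvalues $\omega_\nu(\bk)$ over the BZ, which has bounded support.
Equation (\ref{D}) reads $\cD(s)=\int g(d\omega)\,h(\omega s)$, with $h(x)=(1-e^{-x})/x>0$.

Equations (\ref{msd}) and (\ref{limit}) give $\cD(s)\le1$ for all $s$.
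Since $h(x)$ diverges as $x\to-\infty$, $g$ has no weight at $\omega<0$.
It has no atom at $\omega=0$ either.
To see this, write $1/r={\rm erfc}(r)/r+{\rm erf}(r)/r$.
The first part contributes an entire function to $\hat{\sf H}(\bk)$.
By Poisson summation, the second contributes a constant plus
$2\sum_\bQ(\bk+\bQ)(\bk+\bQ)\,{\rm erfc}(|\bk+\bQ|/2)/|\bk+\bQ|$.
Thus $\det\hat{\sf H}$ is real analytic on the connected set $\mathbb{R}^2\setminus\cT^*$.
At a corner of the BZ, threefold symmetry makes $\hat{\sf H}$ a multiple of ${\sf I}$, with trace $\sum_{\bR\ne0}(1-\cos\bk\cdot\bR)/R^3>0$.
The determinant is therefore nonzero almost everywhere.
It follows that $\cD$ is continuous and decreases strictly from 1 to 0.

The matrix ${\sf T}(\bR)$ has eigenvalues $2/R^3$ and $-1/R^3$.
With the standard lattice sums $\sum_{\bR\ne0}(d/R)^3=11.0342$ and $\sum_{\bR\ne0}(d/R)^6=6.3759$, the first two moments of $g$ are
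\begin{equation}
\mu_1=\frac12\sum_{\bR\ne0}R^{-3}=0.7985,\qquad
\mu_2=\mu_1^2+\frac52\sum_{\bR\ne0}R^{-6}=0.9715 .
\end{equation}
Both $h(x)=\int_0^1e^{-\beta x}d\beta$ and $[1-h(x)]/x=\int_0^1(1-\beta)e^{-\beta x}d\beta$ are convex.
Jensen's inequality for the probability measures $g$ and $\omega g/\mu_1$, respectively, gives
\begin{equation}
h(\mu_1s)\le\cD(s)\le1-\frac{\mu_1^2}{\mu_2}\left[1-h\!\left(\frac{\mu_2s}{\mu_1}\right)\right].
\end{equation}
The lower bound equals $0.501$ at $s=1.99$, and the upper bound equals $0.499$ at $s=3.42$.
Hence $1.99<\kappa_c^{-2}<3.42$, which gives the interval in eq.~(\ref{main}).

\end{document}
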